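\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\LL{\mathbb L}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\fp{\mathfrak p}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\hZ{\widehat Z}

\begin{document}

\title[Schubert decompositions and zeta functions of curves]{Schubert decompositions and zeta functions\\ of singular and non-reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the germ of a plane curve, not necessarily reduced, and $E$ a finitely generated $R$-module. We use a Schubert decomposition to show that the motivic Quot zeta function of $E$ is rational, with an explicit denominator. In the case of Hilbert schemes of thickened curves, this proves a conjecture of Huang, Jiang and Oblomkov.

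The proof also bounds the degree of the numerator. We deduce that over a finite field, the normalized Cohen--Lenstra series of every plane curve singularity is an entire function, which answers a question of Huang. For non-planar curves it is never entire.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $R$ be the complete local ring of a point on a curve. Two generating series record its modules of finite length. The Quot zeta function $Z_E(t)$ counts the finite length quotients of a fixed module $E$. The Cohen--Lenstra series $\hZ_R(t)$ counts all finite modules, each weighted by the inverse of its number of automorphisms. Both are simple products if the curve is smooth. For a singular or non-reduced curve, the modules usually cannot be classified, and basic properties of both series have remained open.

\subsection*{Quot zeta functions}
For reduced curves, the situation is well understood. Over finite fields, rationality belongs to the theory of zeta functions of orders (\cite{Solomon,BR}). In the Grothendieck ring of varieties, it was proved by Bejleri, Ranganathan and Vakil for Hilbert schemes (\cite{BRV}) and by Huang and Jiang in higher rank (\cite{HJ}). These arguments compare $R$ with its normalization, over which all lattices are projective.

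A non-reduced curve has no such finite overring. Rossmann (\cite{Rossmann}) counts the sublattices invariant under a matrix at all but finitely many primes, which amounts to the case of a thickened smooth curve. Luan (\cite{Luan}) treats the Hilbert schemes of several families of curves $x^uy^v=0$. Integration methods yield rationality of many submodule zeta functions in characteristic zero (\cite{GSS}), but do not identify the denominator. Huang, Jiang and Oblomkov conjecture in \cite[Section 1.1]{HJO} that for every reduced $F\in\C[[x,y]]$ with $b$ branches and every $a\geq1$, the series
\begin{equation}\label{eq: hjo}
 \prod_{j=1}^{a}\bigl(1-\LL^{j-1}t^j\bigr)^b\ \cdot\ \sum_{m\geq0}\ \bigl[\Hilb_m\bigl(\C[[x,y]]/(F^a)\bigr)\bigr]\,t^m
\end{equation}
is a polynomial in $t$.

\subsection*{Cohen--Lenstra series}
Let $R$ be reduced, with residue field $\F_q$ and normalization $\widetilde R$. The series $\hZ_{\widetilde R}$ was computed by Cohen and Lenstra (\cite{CL}). Huang shows in \cite{Huang} that $\hZ_R/\hZ_{\widetilde R}$ is entire if $R$ is a node, and he asks whether this is always so, at least for plane curves. Explicit formulas settle the curves $y^2=x^n$, see \cite{HJ}.

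For $y^a=x^b$ with coprime exponents, \cite{HJO} establishes convergence at $t=1$ by means of a cell decomposition and a positive definiteness theorem. As pointed out there, it was not known for a general plane curve whether the radius of convergence is at least $1$.

\subsection*{Schubert cells and linear equations}
A Quot scheme parametrizes submodules, so it is a quiver Grassmannian. Lorscheid (\cite{Lorscheid}) proves that the Schubert cells of certain quiver Grassmannians are affine spaces. He chooses an ordered basis whose coefficient quiver has no crossing arrows, and solves the equations of a cell one after the other, each for a variable that occurs linearly. The non-empty cells correspond to sets of basis vectors that are closed under suitable successors.

We apply this method to a thickened line, which takes the place of the normalization. It provides coordinates on each cell in which the module structure of a submodule can be read off directly. The singularity of $R$ sees only finitely many of these coordinates. All the others contribute affine spaces, and these sum up to the denominator.

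\subsection*{Statement of the results}
Call $R$ \emph{generically planar} if its local rings at the generic points have principal maximal ideals. This includes all reduced curves and all proper quotients of $k[[x,y]]$. For a finitely generated module $E$ over such a ring, we define a polynomial $D_E(t)$ in terms of the generic structure of $E$. Theorem \ref{thm: rationality} states that
\[
 D_E(t)\,Z_E(t)\quad\text{is a polynomial},
\]
and that its degree for $E^d$ grows at most linearly in $d$. In particular, the conjecture on \eqref{eq: hjo} is true (Corollary \ref{cor: hjo}).

We combine the degree bound with an estimate for modules with many generators. The outcome is Theorem \ref{thm: entire}, which says for reduced $R$ that
\[
 \hZ_R/\hZ_{\widetilde R}\ \text{ is entire}
 \quad\Longleftrightarrow\quad \sum_N\frac1{\#\Aut N}<\infty
 \quad\Longleftrightarrow\quad R\text{ is planar},
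\]
and which covers non-reduced curves as well. It follows that the generating series of commuting matrices on any plane curve is meromorphic on $\C$ (Corollary \ref{cor: matrices}). We do not address the further conjecture in \cite{HJO} that the coefficients of the numerators are polynomials in $\LL$.

\subsection*{Outline}
Section \ref{sec: setup} fixes the notation. Section \ref{sec: cells} describes the Schubert cells of a thickened line. Section \ref{sec: prelim} compares a general curve with a union of thickened lines and contains the estimate mentioned above. Section \ref{sec: main} proves the two theorems and ends with examples.

\section{Setup}\label{sec: setup}

\subsection{Curve germs}
Throughout, $k$ is a field and $(R,\fm)$ is a complete local Noetherian $k$-algebra with residue field $k$ and of dimension at most one. A \emph{branch} of $R$ is a prime $\fp$ with $\dim R/\fp=1$. The normalization $\cO_\fp$ of $R/\fp$ is a complete discrete valuation ring. We write $k_\fp$ for its residue field and put $f_\fp=[k_\fp:k]$. The length of the Artinian ring $R_\fp$ is denoted by $a_\fp$.

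The ring $R$ is \emph{generically planar} if $\fp R_\fp$ is principal for every branch $\fp$. Since the localizations of $k[[x,y]]$ at primes of height one are discrete valuation rings, every proper quotient of $k[[x,y]]$ has this property.

We treat two situations simultaneously.
\begin{itemize}
 \item[(G)] The field $k$ is arbitrary and all $f_\fp$ equal $1$, as is the case for algebraically closed $k$. Then $[X]$ is the class of $X$ in the Grothendieck ring of $k$-varieties and $\LL$ is the class of the affine line.
 \item[(F)] The field is $k=\F_q$. Then $[X]=\#X(k)$ and $\LL=q$.
\end{itemize}
In (G) we use the following standard fact. If a constructible subset of $X\times X'$ is the graph of a bijection $X(K)\to X'(K)$ for every field extension $K/k$, then $[X]=[X']$. Indeed, a morphism that is bijective on $K$-points for all $K$ is an isomorphism of reduced schemes over a dense open subset of its target, and one concludes by Noetherian induction.

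\subsection{Quot zeta functions}
Let $E$ be a finitely generated $R$-module and $\Quot_m(E)$ the projective scheme of its submodules of codimension $m$. We put
\[
 Z_E(t)=\sum_{m\geq0}\,[\Quot_m(E)]\,t^m .
\]
Let $h_{\fp,j}$ be the length of the $R_\fp$-module $E_\fp/\fp^jE_\fp$. The expected denominator is
\[
 D_E(t)=\prod_\fp\ \prod_{j\geq1}\ \prod_{n=h_{\fp,j-1}}^{h_{\fp,j}-1}\Bigl(1-\bigl(\LL^nt^j\bigr)^{f_\fp}\Bigr).
\]
This is a finite product, and $\deg D_{E^d}=d\deg D_E$.

\subsection{Cohen--Lenstra series}
In situation (F), define
\[
 \hZ_R(t)=\sum_N\frac{t^{\dim_kN}}{\#\Aut_RN},
\]
where $N$ runs through the isomorphism classes of finite $R$-modules. Write $\hZ_R=\sum_{r\geq0}G_r$, where $G_r$ collects the modules with $\dim_kN/\fm N=r$. Then $G_r$ is divisible by $t^r$.

By Nakayama's lemma, such a module admits exactly $(\#N)^d\prod_{i=0}^{r-1}(1-q^{i-d})$ surjections from $R^d$. Hence
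\begin{equation}\label{eq: quot and coh}
 Z_{R^d}(q^{-d}t)=\sum_{r=0}^d\gamma_{d,r}\,G_r(t)
 \qquad\text{with}\qquad \gamma_{d,r}=\prod_{i=0}^{r-1}(1-q^{i-d}),
\end{equation}
a relation that also underlies \cite{HJ}. We have $0<\gamma_{d,r}\leq1$, and $\gamma_{d,r}\to1$ for $d\to\infty$. If $R$ is generically planar, then $h_{\fp,j}=d\min(j,a_\fp)$ for $E=R^d$. Therefore $D_{R^d}(q^{-d}t)$ equals
\[
 \Pi_d(t)=\prod_\fp\ \prod_{j=1}^{a_\fp}\ \prod_{h=1}^d\Bigl(1-\bigl(q^{-h}t^j\bigr)^{f_\fp}\Bigr).
\]
The limit $\Pi_\infty$ is an entire function without zeros on the closed unit disc. If $R$ is reduced, then $\Pi_\infty=1/\hZ_{\widetilde R}$ by \cite{CL}.

\section{Schubert cells for a thickened line}\label{sec: cells}

\noindent
In this section, $\kappa$ is a field, $\cO=\kappa[[z]]$ and $S=\cO[\epsilon]/(\epsilon^a)$. A \emph{standard module} is a module of the form
\[
 P=S/(\epsilon^{\mu_1})\oplus\dotsb\oplus S/(\epsilon^{\mu_g})\qquad\text{with}\quad1\leq\mu_s\leq a.
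\]
We denote its generators by $e_1,\dotsc,e_g$.

\subsection{The ordered basis}
The elements $\epsilon^je_s$ with $0\leq j<\mu_s$ form an $\cO$-basis of $P$. We order them by decreasing $j$, and for equal $j$ by increasing $s$, and call them $u_1,\dotsc,u_N$. The \emph{weight} of $u_i=\epsilon^je_s$ is $\nu_i=j+1$. If $h_j$ denotes the rank of $P/\epsilon^jP$, then
\begin{equation}\label{eq: weights}
 \nu_i=j\qquad\Longleftrightarrow\qquad h_{j-1}\leq N-i<h_j.
\end{equation}

We call $i$ a \emph{sink} if $\epsilon u_i=0$. Otherwise $\epsilon u_i=u_{\sigma(i)}$ for some $\sigma(i)<i$. The arrows $i\to\sigma(i)$ form the coefficient quiver of $\epsilon$. They do not cross: $\sigma$ is an increasing bijection from the non-sinks onto $\{1,\dotsc,N-g\}$.

Let $P_i$ be the $\cO$-span of $u_1,\dotsc,u_i$. For $\lambda\in\N^N$, the \emph{Schubert cell} $C_\lambda$ is the set of $S$-submodules $\Lambda\subset P$ such that $\Lambda\cap P_i$ has image $z^{\lambda_i}(P_i/P_{i-1})$ in $P_i/P_{i-1}$ for all $i$. Every submodule of finite codimension lies in a unique cell. Put
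\[
 b_i=\lambda_i\quad\text{if $i$ is a sink},\qquad\quad b_i=\lambda_i-\lambda_{\sigma(i)}\quad\text{otherwise}.
\]
We say that $\lambda$ is \emph{successor closed} if all $b_i$ are non-negative. This means that the set of monomials $z^lu_i$ with $l\geq\lambda_i$ is closed under the arrows. The successor closed $\lambda$ correspond bijectively to the vectors $b\in\N^N$. Exactly $\nu_i$ indices, including $i$ itself, are joined to $i$ by a path ending in $i$. Thus a point $\Lambda$ of $C_\lambda$ has codimension
\[
 \dim_\kappa P/\Lambda=\sum_i\lambda_i=\sum_i\nu_ib_i .
\]

\subsection{Normal form and equations}
Let $V$ be the free $\cO$-module with one basis vector $v_i$ for each sink $i$. Define an $\cO$-linear isomorphism
\[
 \Delta:P\longrightarrow V\oplus P_{N-g},\qquad
 \Delta u_i=\begin{cases}v_i&\text{if $i$ is a sink,}\\ u_{\sigma(i)}&\text{otherwise.}\end{cases}
\]
Its second component is multiplication by $\epsilon$. Let $\rho(i)$ be the number of non-sinks among $1,\dotsc,i$. Since $1$ is a sink, $\rho(i)<i$. Since arrows do not cross, $\sigma(i)=\rho(i)$ for every non-sink $i$, and
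\begin{equation}\label{eq: flag}
 \Delta P_i=\langle v_h\mid h\leq i\text{ a sink}\rangle\ \oplus\ P_{\rho(i)} .
\end{equation}

For $b\in\N^N$, an upper triangular matrix $Y=(y_{h,i})$ is in \emph{$b$-normal form} if $y_{i,i}=z^{b_i}$, and if for $h<i$ the entry $y_{h,i}$ is a polynomial in $z$ of degree less than $b_h$. These matrices form an affine space $\cA_b$ over $\kappa$ of dimension $\sum_i(N-i)b_i$.

Given vectors $w_1,\dotsc,w_N\in P$, we put $w'_h=v_h$ if $h$ is a sink and $w'_h=w_{\sigma(h)}$ otherwise. We consider the equations
\begin{equation}\label{eq: key}
 \Delta w_i=\sum_{h\leq i}y_{h,i}\,w'_h\qquad(i=1,\dotsc,N).
\end{equation}

\begin{prop}\label{prop: cells}
The cell $C_\lambda$ is empty unless $\lambda$ is successor closed. If it is, then \eqref{eq: key} has a unique solution for every $Y\in\cA_b$, and
\[
 Y\longmapsto\Lambda(Y)=\cO w_1\oplus\dotsb\oplus\cO w_N
\]
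is a bijection $\cA_b\to C_\lambda$.
\end{prop}

\begin{proof}
Let $Y\in\cA_b$. The right hand side of the $i$-th equation involves only vectors $w_l$ with $l<i$. Assume that these have been found and that $w_l\in z^{\lambda_l}u_l+P_{l-1}$. By \eqref{eq: flag},
\begin{equation}\label{eq: leading}
 w'_h\in z^{\lambda_h-b_h}\Delta u_h+\Delta P_{h-1}\qquad\text{for all }h\leq i.
\end{equation}
So the right hand side lies in $z^{\lambda_i}\Delta u_i+\Delta P_{i-1}$. Thus the equation has a unique solution $w_i$, and $w_i\in z^{\lambda_i}u_i+P_{i-1}$. The second component of \eqref{eq: key} reads
\begin{equation}\label{eq: action}
 \epsilon w_i=\sum_{h\leq i\text{ not a sink}}y_{h,i}\,w_{\sigma(h)} .
\end{equation}
Hence $\Lambda(Y)$ is an $S$-submodule, and it lies in $C_\lambda$.

Conversely, let $\lambda$ be arbitrary and $\Lambda\in C_\lambda$. We show by induction on $i$ that $b_i\geq0$, and that there is a unique $w_i\in\Lambda\cap(z^{\lambda_i}u_i+P_{i-1})$ that satisfies \eqref{eq: key} with a column in normal form. By induction, $w_1,\dotsc,w_l$ is a basis of $\Lambda\cap P_l$ for all $l<i$. By \eqref{eq: flag}, the module $(V\oplus\Lambda)\cap\Delta P_i$ therefore has the basis $w'_1,\dotsc,w'_i$.

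Choose any $w\in\Lambda\cap(z^{\lambda_i}u_i+P_{i-1})$. Since $\epsilon w\in\Lambda$, we have $\Delta w=\sum_{h\leq i}c_hw'_h$ with $c_h\in\cO$. Comparing leading terms with \eqref{eq: leading} gives $c_i=z^{b_i}$, so $b_i\geq0$. The other possible choices are the vectors $w+\sum_{h<i}\alpha_hw_h$ with $\alpha_h\in\cO$. For such a choice, $c_h$ is replaced by
\[
 c_h+z^{b_h}\alpha_h+\sum_{h<l<i}y_{h,l}\,\alpha_l .
\]
Taking $h=i-1,\dotsc,1$ in turn, there is exactly one $\alpha_h$ that makes this expression a polynomial of degree less than $b_h$. This completes the induction.
\end{proof}

\begin{cor}\label{cor: standard}
If $R=S$ and $k=\kappa$, then $Z_P=1/D_P$. If moreover $k$ is finite, then $\hZ_S=1/\Pi_\infty$.
\end{cor}

\begin{proof}
Summing over $b$ gives $Z_P=\prod_i(1-\LL^{N-i}t^{\nu_i})^{-1}$, which equals $1/D_P$ by \eqref{eq: weights}. For the second claim, take $P=S^d$ and let $d\to\infty$ in \eqref{eq: quot and coh}.
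\end{proof}

Over finite fields, this product formula is due to Rossmann (\cite{Rossmann}). For $g=1$, the cells are those of Ellingsrud and Str{\o}mme, and $Y$ is close to the Hilbert--Burch matrices of Conca and Valla (\cite{CV}). What we need from our coordinates is the following property.

\subsection{Truncation}
Fix $c\geq1$. The basis $w_1,\dotsc,w_N$ identifies $\Lambda(Y)/z^c\Lambda(Y)$ with $(\cO/z^c)^N$.

\begin{lemma}\label{lemma: truncation}
Under this identification, the action of $S$ on $\Lambda(Y)/z^c\Lambda(Y)$ and the natural map $\Lambda(Y)/z^c\Lambda(Y)\to P/z^cP$ depend only on $Y$ modulo $z^c$, and they depend on it polynomially.
\end{lemma}

\begin{proof}
For the action, this is \eqref{eq: action}. Since $\Delta^{-1}$ is $\cO$-linear, \eqref{eq: key} determines $w_i$ modulo $z^cP$ recursively from $Y$ modulo $z^c$.
\end{proof}

\section{Preliminaries for the main theorems}\label{sec: prelim}

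\subsection{Comparison with a standard module}
In this subsection and the next, $R$ is generically planar of dimension one, we are in situation (G) or (F), and $E$ is a finitely generated $R$-module.

\begin{lemma}\label{lemma: model}
There are a $k$-algebra homomorphism
\[
 R\longrightarrow S=\prod_\fp S_\fp,\qquad S_\fp=k_\fp[[z]][\epsilon]/(\epsilon^{a_\fp}),
\]
standard $S_\fp$-modules $P_\fp$, and an $R$-linear map $\phi:E\to P=\prod_\fp P_\fp$, such that both maps have finite dimensional kernel and cokernel. The rank of $P_\fp/\epsilon^jP_\fp$ is $h_{\fp,j}$.
\end{lemma}

\begin{proof}
Choose $x\in\fm$ outside all branches. Then $R$ is finite over $k[[x]]$ and $R[1/x]=\prod_\fp R_\fp$. Fix $\fp$. Since $k_\fp/k$ is separable, Hensel's lemma lifts $k_\fp$ to $R_\fp$. Lift also a uniformizer of $\cO_\fp$ to an element $z\in R_\fp$.

Let $R'\subset R_\fp$ be the subring generated by the image of $R$, by $k_\fp$ and by $z$. These generators are integral over $k[[x]]$, because they are so modulo nilpotents. Thus $R'$ is finite over $k[[x]]$. Its quotient by the nilradical $\fn$ is $\cO_\fp=k_\fp[[z]]$. So $R'$ is a complete local ring, and the lifts of $k_\fp$ and $z$ define a splitting $R'=\cO_\fp\oplus\fn$. The modules $\fn^j/\fn^{j+1}$ are finite over $\cO_\fp$, hence so is $R'$.

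The ideals $xR'$ and $zR'$ have the same radical, so $R_\fp=R'[1/z]$. As $\fp R_\fp$ is principal, we get $R_\fp=k_\fp((z))[\epsilon]/(\epsilon^{a_\fp})$. After dividing $\epsilon$ by a large power of $z$, we have $\fn\subset S_\fp$ and thus $R'\subset S_\fp$. This defines $R\to S$.

The module $E_\fp$ is a direct sum of cyclic $R_\fp$-modules. We divide their generators by a large power of $z$, and let $P_\fp$ be their $S_\fp$-span. Then $P_\fp$ is standard, has the required ranks and contains the image of $E$. Both $R\to S$ and $\phi$ are maps of finite $k[[x]]$-modules that become isomorphisms after inverting $x$. Their kernels and cokernels are therefore finite dimensional.
\end{proof}

We write $z$ also for the element of $S$ whose components are all $z$. Choose $n_0$ with $x^{n_0}\ker\phi=0$. Since $x$ is not a zero divisor on $P$, the map $\phi$ is injective on $x^{n_0}E$. The images of $x^{n_0}E$ in $P$ and of $x^{n_0}R$ in $S$ have finite codimension. Hence they contain $z^cP$ and $z^cS$, respectively, for some $c\geq1$. We fix such a $c$ and put
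\[
 E_0=\{m\in x^{n_0}E\mid\phi(m)\in z^cP\},\qquad
 J=\{r\in x^{n_0}R\mid r\text{ maps into }z^cS\}.
\]
Then $\phi$ restricts to an isomorphism $E_0\to z^cP$, the ideal $J$ maps onto $z^cS$, and $JE\subset E_0$. The quotient $\bar E=E/E_0$ is finite dimensional. Note that for $E^d$ we can use $P^d$, $E_0^d$ and the same number $c$.

\subsection{Submodules with a given hull}
The \emph{hull} of a submodule $M\subset E$ of finite codimension is $S\phi(M)$. It has finite codimension in $P$. Sorting submodules by their hulls is the usual first step for reduced curves, cf.\ \cite{HJ}.

\begin{lemma}\label{lemma: hull}
Let $\Lambda\subset P$ be an $S$-submodule of finite codimension and $\bar\Lambda=\Lambda/z^c\Lambda$. The submodules $M\subset E$ of finite codimension with hull $\Lambda$ correspond bijectively to the subspaces $U\subset\bar\Lambda\oplus\bar E$ with the following properties:
\begin{enumerate}
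 \item $U$ is an $R$-submodule;
 \item the two components of every element of $U$ have the same image in $P/z^cP$;
 \item the projection of $U$ to $\bar\Lambda$ generates $\bar\Lambda$ as an $S$-module.
\end{enumerate}
Under this bijection, $\dim_kE/M=\dim_kP/\Lambda+\dim_k\bar E-\dim_kU$.
\end{lemma}

\begin{proof}
Consider the map
\[
 \phi^{-1}(\Lambda)\longrightarrow\bar\Lambda\oplus\bar E,\qquad m\longmapsto\bigl(\phi(m)+z^c\Lambda,\ m+E_0\bigr).
\]
Its kernel is $E_\Lambda=E_0\cap\phi^{-1}(z^c\Lambda)$. Its image is the set of pairs described in (2). Indeed, if $w\in\Lambda$ and $m\in E$ satisfy $w-\phi(m)\in z^cP=\phi(E_0)$, then we can change $m$ by an element of $E_0$ to achieve $\phi(m)=w$. So the subspaces with (1) and (2) correspond to the submodules $M$ between $E_\Lambda$ and $\phi^{-1}(\Lambda)$. By Nakayama's lemma, (3) says that $M$ has hull $\Lambda$.

It remains to see that every $M$ with hull $\Lambda$ contains $E_\Lambda$. We have $JM\subset E_0$ and $\phi(JM)=z^cS\phi(M)=z^c\Lambda$. Since $\phi$ is injective on $E_0$, this gives $E_\Lambda=JM\subset M$.

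Finally, $E_0/E_\Lambda\cong z^cP/z^c\Lambda\cong P/\Lambda$ and $M/E_\Lambda\cong U$, which proves the dimension formula.
\end{proof}

\subsection{Modules with many generators}
The next estimate is the only place where planarity at the closed point is needed.

\begin{lemma}\label{lemma: decay}
Let $k=\F_q$ and let $R$ be a quotient of $k[[x,y]]$. Then the coefficient of $t^m$ in $G_r$ is at most $8^mq^{-r(r+1)/2}$. In particular, $|G_r(t)|\leq2q^{-r^2/2}$ for $|t|\leq1/16$.
\end{lemma}

\begin{proof}
It suffices to bound the corresponding sum over all $k[[x,y]]$-modules. We sort these by their underlying $k[[x]]$-module
\[
 L=k[x]/(x^{\mu_1})\oplus\dotsb\oplus k[x]/(x^{\mu_g}),\qquad1\leq\mu_1\leq\dotsb\leq\mu_g .
\]
There are at most $2^m$ possibilities for $L$, and $g\leq m$. By the orbit formula, $L$ contributes at most $\#\mathcal Y/\#\Aut L$, where $\mathcal Y$ is the set of $y\in\End L$ whose reduction $\bar y$ on $L/xL=k^g$ has corank $r$.

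Modulo its radical, $\End L$ is a product of matrix algebras over $k$ whose sizes add up to $g$. Hence $\#\Aut L\geq2^{-g}\,\#\End L$. It remains to bound the probability that a uniformly random $y\in\End L$ lies in $\mathcal Y$.

The images of the $g$ generators of $L$ are independent, and the $i$-th is an arbitrary element killed by $x^{\mu_i}$. Therefore the columns of $\bar y$ are independent, and the $i$-th column is uniformly distributed in a subspace of dimension at least $i$.

If $y\in\mathcal Y$, then $\ker\bar y$ lies in a Schubert cell of the Grassmannian of $r$-planes in $k^g$. The cell is indexed by the set $\{i_1<\dotsb<i_r\}$ of those columns that are linear combinations of earlier ones. Fix this set and choose the columns from left to right. When we reach column $i_s$, the earlier columns span a space of dimension $i_s-s$. The new column falls into this space with probability at most $q^{-s}$. So each of the at most $2^g$ cells has probability at most $q^{-r(r+1)/2}$, and the lemma follows.
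\end{proof}

\section{Rationality and analytic continuation}\label{sec: main}

\begin{thm}\label{thm: rationality}
In situation \textup{(G)} or \textup{(F)}, let $R$ be generically planar and $E$ a finitely generated $R$-module. Then there is a constant $C$ such that for every $d\geq1$, the series $D_{E^d}(t)\,Z_{E^d}(t)$ is a polynomial of degree at most $Cd$.
\end{thm}

\begin{proof}
If $\dim R=0$, we can take $C=\dim_kE$. Let $\dim R=1$. We will show that $D_EZ_E$ is a polynomial of degree at most
\[
 C=\dim_k\bar E+c\deg D_E .
\]
This suffices, since passing to $E^d$ keeps $c$ and multiplies $\dim_k\bar E$ and $\deg D_E$ by $d$.

We apply Section \ref{sec: cells} to each factor $P_\fp$. Let $I$ be the disjoint union of the index sets $\{1,\dotsc,N_\fp\}$ of their ordered bases. For an index $i$ that belongs to $\fp$, put
\[
 f_i=f_\fp,\qquad n_i=N_\fp-i,\qquad\tau_i=\bigl(\LL^{n_i}t^{\nu_i}\bigr)^{f_i}.
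\]
By \eqref{eq: weights}, we have $D_E=\prod_{i\in I}(1-\tau_i)$. For $b\in\N^I$, let $\cA_b$ be the product of the spaces of normal forms, and put $|b|=\sum_if_i\nu_ib_i$. By Proposition \ref{prop: cells}, every $S$-submodule of finite codimension in $P$ is of the form $\Lambda(Y)$ for a unique $b$ and a unique $Y\in\cA_b$. Its codimension over $k$ is $|b|$.

By Lemma \ref{lemma: truncation}, all the spaces $\bar\Lambda(Y)\oplus\bar E$ are identified with one $k$-vector space. Let $X_{b,l}$ be the set of pairs $(Y,U)$, where $Y\in\cA_b$ and $U$ is an $l$-dimensional subspace that satisfies (1)--(3) of Lemma \ref{lemma: hull} for $\Lambda(Y)$. In situation (G), this is a locally closed subvariety of the product of $\cA_b$ with a Grassmannian. We claim that
\begin{equation}\label{eq: sum}
 Z_E(t)=\sum_{b,l}\,[X_{b,l}]\ t^{\,|b|+\dim_k\bar E-l}.
\end{equation}
In situation (F), this is Lemma \ref{lemma: hull}. In situation (G), all our constructions commute with the base change $k[[x]]\to K[[x]]$ for a field extension $K/k$. So Lemma \ref{lemma: hull} gives a bijection on $K$-points for every $K$. For fixed $b$, it is described by linear algebra in a fixed finite dimensional quotient of $E$, with matrices that depend polynomially on $Y$. Its graph is therefore constructible, and \eqref{eq: sum} follows.

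Put $\bar b_i=\min(b_i,c)$. Removing all terms of degree at least $c$ from the off-diagonal entries, and replacing $z^{b_i}$ by $z^{\bar b_i}$ on the diagonal, defines a projection $\cA_b\to\cA_{\bar b}$ that preserves $Y$ modulo $z^c$. Its fibre is an affine space of dimension $\sum_if_in_i(b_i-\bar b_i)$ over $k$. By Lemma \ref{lemma: truncation}, conditions (1)--(3) do not involve the removed coordinates. Hence
\[
 [X_{b,l}]\,t^{|b|}=[X_{\bar b,l}]\,t^{|\bar b|}\prod_{i\in I}\tau_i^{\,b_i-\bar b_i}.
\]
For given $\bar b$, the exponent $b_i-\bar b_i$ is zero if $\bar b_i<c$ and is an arbitrary non-negative integer if $\bar b_i=c$. Summing the geometric series in \eqref{eq: sum} yields
\[
 D_E(t)Z_E(t)=\sum_{\bar b\in\{0,\dotsc,c\}^I}\ \sum_l\ [X_{\bar b,l}]\ t^{\,|\bar b|+\dim_k\bar E-l}\prod_{i\,:\,\bar b_i<c}(1-\tau_i).
\]
This is a finite sum. Whenever $X_{\bar b,l}$ is not empty, the exponent of $t$ is a codimension and thus non-negative. Each index $i$ contributes at most $cf_i\nu_i$ to the degree of a summand, and $\sum_if_i\nu_i=\deg D_E$. This proves the bound.
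\end{proof}

\begin{cor}\label{cor: hjo}
Let $F_1,\dotsc,F_b\in\C[[x,y]]$ be pairwise non-associated irreducible series and $R=\C[[x,y]]/(F_1^{a_1}\dotsm F_b^{a_b})$. Then
\[
 \prod_{i=1}^b\prod_{j=1}^{a_i}\bigl(1-\LL^{j-1}t^j\bigr)\ \cdot\ \sum_{m\geq0}\,[\Hilb_m(R)]\,t^m
\]
is a polynomial in $t$. In particular, \eqref{eq: hjo} is a polynomial.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm: rationality} to $E=R$, for which $h_{\fp,j}=\min(j,a_\fp)$.
\end{proof}

\begin{thm}\label{thm: entire}
Let $k=\F_q$. The following are equivalent:
\begin{enumerate}
 \item $R$ is a quotient of $k[[x,y]]$;
 \item $R$ is generically planar and $\Pi_\infty\hZ_R$ is an entire function;
 \item $\hZ_R(1)<\infty$.
\end{enumerate}
If they hold, then there is an $\eta>0$ such that the $m$-th Taylor coefficient of $\Pi_\infty\hZ_R$ is $O(e^{-\eta m^2})$. Moreover, the polynomials $\Pi_d(t)Z_{R^d}(q^{-d}t)$ converge to $\Pi_\infty\hZ_R$ locally uniformly on $\C$.
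\end{thm}

\begin{proof}
Assume (1). Then $R$ is generically planar. Choose $C\geq\deg\Pi_1$ as in Theorem \ref{thm: rationality} for $E=R$, and put $H_r=\Pi_rG_r$.

The system \eqref{eq: quot and coh} is triangular with non-zero diagonal. Thus $G_r$ is a linear combination of the series $Z_{R^d}(q^{-d}t)$ with $d\leq r$. Each of these becomes a polynomial of degree at most $Cd$ after multiplication by $\Pi_d$. Further, $\Pi_r/\Pi_d$ is a polynomial of degree at most $C(r-d)$. We conclude that $H_r$ is a polynomial of degree at most $Cr$.

For $T\geq1$, put
\[
 B(T)=\prod_\fp\ \prod_{j=1}^{a_\fp}\ \prod_{h\geq1}\Bigl(1+\bigl(q^{-h}T^j\bigr)^{f_\fp}\Bigr).
\]
This bounds every subproduct of $\Pi_\infty$ on the disc $|t|\leq T$, and $\log B(T)=O(\log^2T)$ for $T\to\infty$. By Lemma \ref{lemma: decay}, we have $|H_r(t)|\leq2B(1)q^{-r^2/2}$ for $|t|\leq1/16$. By the maximum principle, the maximum of a polynomial of degree $n$ on the disc of radius $T$ is at most $(16T)^n$ times its maximum on the disc of radius $1/16$. Hence
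\begin{equation}\label{eq: bernstein}
 |H_r(t)|\leq2B(1)\,(16T)^{Cr}q^{-r^2/2}\qquad\text{for }|t|\leq T.
\end{equation}

As formal power series,
\[
 \Pi_\infty\hZ_R=\sum_{r\geq0}H_r\cdot\frac{\Pi_\infty}{\Pi_r}.
\]
The summands are entire, and by \eqref{eq: bernstein} the series converges uniformly on every disc. This proves (2). For $|t|\leq T$, the sum is bounded by
\[
 2B(1)B(T)\sum_{r\geq0}(16T)^{Cr}q^{-r^2/2},
\]
which is at most $\exp(A\log^2T)$ for some constant $A$ and all large $T$. Cauchy's estimate with $\log T=m/2A$ bounds the $m$-th coefficient by $\exp(-m^2/4A)$ for large $m$. By \eqref{eq: quot and coh},
\[
 \Pi_d(t)Z_{R^d}(q^{-d}t)=\sum_{r\leq d}\gamma_{d,r}\,H_r\cdot\frac{\Pi_d}{\Pi_r},
\]
so the last claim of the theorem follows from \eqref{eq: bernstein} by dominated convergence.

If (2) holds, then $\hZ_R$ is holomorphic on a disc of radius larger than $1$, because $\Pi_\infty$ has no zeros on the closed unit disc. This implies (3).

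Finally, assume that (1) fails. Then $\dim_k\fm/\fm^2\geq3$, so $R$ maps onto $k[x_1,x_2,x_3]/(x_1,x_2,x_3)^2$. For two $n\times n$-matrices $A_2$ and $A_3$, let $x_1,x_2,x_3$ act on $k^n\oplus k^n$ by mapping the first summand to the second through $1$, $A_2$ and $A_3$, and by killing the second summand. The isomorphisms between two such modules are the block matrices $\left(\begin{smallmatrix}g&0\\ *&g\end{smallmatrix}\right)$ for which $g$ conjugates one pair into the other. These modules therefore contribute
\[
 \frac{q^{2n^2}}{q^{n^2}\,\#\GL_n(\F_q)}\ \geq\ 1
\]
to the coefficient of $t^{2n}$ in $\hZ_R$. Thus (3) fails.
\end{proof}

\begin{cor}\label{cor: matrices}
Let $F\in\F_q[x,y]$ be non-zero, and let $c_n$ be the number of pairs of commuting $n\times n$-matrices $(A,B)$ over $\F_q$ with $F(A,B)=0$. Then
\[
 \sum_{n\geq0}\frac{c_n}{\#\GL_n(\F_q)}\,t^n
\]
extends to a meromorphic function on $\C$. If $F$ is absolutely irreducible, then there is a $\gamma>0$ such that $c_n/\#\GL_n(\F_q)=\gamma+O(q^{-\theta n})$ for every $\theta<1$.
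\end{cor}

\begin{proof}
The series counts the finite $\F_q[x,y]/(F)$-modules, weighted by their automorphisms. It is thus the product of the series $\hZ_{R_p}(t^{\deg p})$ over the closed points $p$ of the curve, where $R_p$ is the completed local ring, considered over its residue field $\kappa(p)$. Each factor is meromorphic by Theorem \ref{thm: entire}.

After removing the finitely many singular points of the reduced curve, we are left with a disjoint union of smooth curves $U$. If $U$ has multiplicity $a$ in $F$, then $R_p\cong\kappa(p)[[z]][\epsilon]/(\epsilon^a)$ for all $p\in U$. By Corollary \ref{cor: standard}, these points contribute
\[
 \prod_{j=1}^a\ \prod_{h\geq1}\zeta_U(q^{-h}t^j),
\]
where $\zeta_U$ is the Hasse--Weil zeta function. Since $\zeta_U$ is rational and $\zeta_U(0)=1$, this product is meromorphic.

Let $F$ be absolutely irreducible. Then there is a single curve $U$, which is affine and geometrically connected, and $a=1$. We have $\zeta_U(T)=L(T)/(1-qT)$ for a polynomial $L$ that is positive on $[0,q^{-1}]$. By Theorem \ref{thm: entire}, the factors of the singular points are holomorphic for $|t|<q$, and they are positive at $t=1$. So the only pole in the disc $|t|<q$ is a simple pole at $t=1$, and the asymptotic formula follows.
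\end{proof}

\subsection{Two small examples}

\begin{ex}[The double line]
Let $P=S=k[[z]][\epsilon]/(\epsilon^2)$, so that $u_1=\epsilon$ and $u_2=1$. The equations \eqref{eq: key} give
\[
 w_1=z^{b_1}\epsilon\qquad\text{and}\qquad w_2=z^{b_1+b_2}+y_{1,2}\,\epsilon
\]
with $\deg y_{1,2}<b_1$. The cell has dimension $b_1$, and its ideals have codimension $2b_1+b_2$. Thus $Z_S=(1-t)^{-1}(1-\LL t^2)^{-1}$.
\end{ex}

\begin{ex}[An embedded point]
Let $R=k[[x,y]]/(xy,y^2)$, for which $S=k[[x]]$ and $D_R=1-t$. The ideals of finite codimension with hull $(x^m)$ are $(x^m,y)$, of codimension $m$, and for $m\geq1$ the ideals $(x^m+\alpha y)$ with $\alpha\in k$, of codimension $m+1$. The family over the hull is independent of $m$ once $m\geq1$, as in the proof of Theorem \ref{thm: rationality}. We get $D_RZ_R=1+\LL t^2$.
\end{ex}

\subsection{The limits of the hypotheses}

\begin{ex}[A curve that is not generically planar]
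Let $\cO=\F_q[[z]]$ and $R=\cO[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$. An ideal of finite codimension is given by an ideal $z^b\cO$, a lattice $\Lambda$ with $z^b\cO^2\subset\Lambda\subset\cO^2$, and an element of $\cO^2/\Lambda$. The number of lattices with elementary divisors $(z^{u+v},z^v)$ is $1$ for $u=0$ and $(q+1)q^{u-1}$ for $u\geq1$. Summing over $u$, $v$ and $b\geq u+v$ gives
\[
 Z_R(t)=\frac{1+qt^2}{(1-t)(1-q^2t^2)(1-q^2t^3)} .
\]
Since $D_R=(1-t)(1-qt^2)(1-q^2t^2)$, the product $D_RZ_R$ is not a polynomial. So Theorem \ref{thm: rationality} needs generic planarity.
\end{ex}

\begin{ex}[The plane]
Lemma \ref{lemma: decay} holds for $\F_q[[x,y]]$ itself. Letting $a\to\infty$ in Corollary \ref{cor: standard} recovers the local form of the formula of Feit and Fine (\cite{FF}),
\[
 \hZ_{\F_q[[x,y]]}(t)=\prod_{j\geq1}\ \prod_{h\geq1}\bigl(1-q^{-h}t^j\bigr)^{-1}.
\]
Its poles accumulate at every point of the unit circle. Hence the estimate of Lemma \ref{lemma: decay} alone does not give a meromorphic continuation, and the degree bound from the Schubert decomposition is essential for Theorem \ref{thm: entire}.
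\end{ex}

\end{document}
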